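\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\G}{\Gamma}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of GWP for 1D cubic fractional NLS]
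{A short proof of global well-posedness for one-dimensional cubic fractional Schr\"odinger equations in negative Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brun, Li, Liu, and Zine proved that the cubic nonlinear Schr\"odinger equation with dispersion of order $\al>2$ is globally well-posed in $H^s(\R)$ for $\frac{2-\al}{4}\le s<0$ and, after renormalization, in $H^s(\T)$ for $\frac{2-\al}{6}\le s<0$. We give an elementary proof of both results, including the endpoints and uniqueness in the same classes. On the line, the local theory and the almost conservation law follow from one application of the Cauchy--Schwarz inequality. On the circle, we use a contraction in a space of H\"older continuous Fourier coefficients. The estimates there come from shifting an oscillatory integral by half a period and from an inequality of Hilbert type. The proof needs no dyadic decomposition, correction term, normal form reduction, compactness argument, or decoupling.
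\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cubic fractional nonlinear Schr\"odinger equations}
The subject of this paper is the cubic fractional nonlinear Schr\"odinger equation (fNLS)
\begin{equation}\label{fnls}
\begin{cases}
i\partial_t u=D^\al u+|u|^2u\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
posed on $\R$ or on $\T=\R/(2\pi\Z)$. The operator $D^\al$ has symbol $|\xi|^\al$, and $\al>2$ throughout. The focusing equation is covered by the same arguments, with the obvious changes of sign. On the line, the equation is invariant under
\begin{equation}\label{scaling}
u\longmapsto u^\ld(t,x)=\ld^{-\frac\al2}u(\ld^{-\al}t,\ld^{-1}x).
\end{equation}
The critical index $\frac{1-\al}{2}$ is negative, which suggests looking for solutions in $H^s$ with $s<0$, where the conserved mass is infinite.

The first such results concern particular orders of dispersion. For $\al=4$, Seong \cite{Se} obtained global well-posedness in $H^s(\R)$ for $s\ge-\frac12$. On the circle the equation has to be renormalized below $L^2$; see Guo--Oh \cite{GO} and Oh--Wang \cite{OW}. Miyaji--Tsutsumi \cite{MT} developed a local theory for a third order dispersion when $s>-\frac16$. For $\al=4$, Oh--Wang \cite{OW} obtained global well-posedness when $s>-\frac13$, and Kwak \cite{Kw} studied the local problem down to $s=-\frac13$. Brun--Li--Liu--Zine \cite{BLLZ} then treated every $\al>2$ on both domains. Our purpose is to give a simpler proof of their four well-posedness theorems \cite[Theorems 1.1, 1.3, 1.5, and 1.8]{BLLZ}, which we restate below.

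By a \emph{solution} on a compact interval $J$ we mean a function $u\in C(J;H^s)$ that satisfies the equation in the sense of distributions. The nonlinearity is understood as the distributional limit, as $L\to\infty$, of its values at the truncations $\pi_{\le L}u$ to frequencies $|\xi|\le L$. On $\T$, this is required of each Fourier coefficient. In the spaces $X^{s,b}_J$ of Subsection \ref{SUB:X} we have $\pi_{\le L}u\to u$, so there this notion agrees with the usual one, in which the nonlinearity is extended by continuity.

\subsection{fNLS on the real line}

\begin{theorem}[Local well-posedness on $\R$]\label{LWP1}
Let $\al>2$ and $\frac{2-\al}{4}\le s<0$. There is $b_0>\frac12$ with the following property. For each $r>0$ there is $T>0$ such that, for $\|u_0\|_{H^s(\R)}\le r$, the problem \eqref{fnls} has a solution $u\in X^{s,b_0}_{[-T,T]}$, and $u\in C([-T,T];H^s)$ depends continuously on $u_0$. Moreover, for any $b>\frac12$ and any compact interval $J$, two solutions in $X^{s,b}_J$ that agree at one time agree on $J$.
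\end{theorem}

\begin{theorem}[Global well-posedness on $\R$]\label{GWP1}
The conclusions of Theorem \ref{LWP1} hold for all $r>0$ and all $T>0$.
\end{theorem}

Like \cite{Se,BLLZ}, we use the $I$-method of Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT}. In \cite{Se,BLLZ}, a quartic correction is added to $\|Iu\|_{L^2}^2$, and a trilinear and a six-linear estimate are proved by separate dyadic case analyses. We observe that the correction can be dropped. Scaling only requires an increment $o(N^{2-\al})$ per unit time, and the increment of $\|Iu\|_{L^2}^2$ itself is $O(N^{\frac32-\al})$. This bound and the trilinear estimate are both instances of Lemma \ref{LEM:quad}. That lemma is proved by the Cauchy--Schwarz method of \cite{KPV,Tao1}, in a form close to the frequency-restricted estimates of Correia--Oliveira--Silva \cite{COS}.

\subsection{fNLS on the circle}
The renormalized equation is
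\begin{equation}\label{veq}
i\partial_t v=D^\al v+\Big(|v|^2-\frac1\pi\int_\T|v|^2dx\Big)v,\qquad v|_{t=0}=u_0.
\end{equation}
Write $v=\sum_n\ft v(t,n)e^{inx}$. The gauge transform
\begin{equation}\label{gauge}
\ft w(t,n)=e^{-it|\ft{u_0}(n)|^2}\,\ft v(t,n)
\end{equation}
of Oh--Tzvetkov--Wang \cite{OTW} turns \eqref{veq} into the equivalent problem
\begin{equation}\label{weq}
i\partial_t\ft w(n)=|n|^\al\ft w(n)+\sum_{\G(n)}e^{it\Psi}\,\ft w(n_1)\cj{\ft w(n_2)}\ft w(n_3)-\big(|\ft w(n)|^2-|\ft{u_0}(n)|^2\big)\ft w(n)
\end{equation}
with $w|_{t=0}=u_0$, where
\begin{align*}
\G(n)&=\{(n_1,n_2,n_3)\in\Z^3:\ n_1-n_2+n_3=n,\ n_2\ne n_1,\ n_2\neq n_3\},\\
\Psi&=|\ft{u_0}(n_1)|^2-|\ft{u_0}(n_2)|^2+|\ft{u_0}(n_3)|^2-|\ft{u_0}(n)|^2.
\end{align*}

\begin{theorem}[Local well-posedness on $\T$]\label{LWP2}
Let $\al>2$ and $\frac{2-\al}{6}\le s<0$. There is $b_0>\frac12$ with the following property. For each $r>0$ there is $T>0$ such that, for $\|u_0\|_{H^s(\T)}\le r$, the problem \eqref{weq} has a solution $w\in X^{s,b_0}_{[-T,T]}$, and $w\in C([-T,T];H^s)$ depends continuously on $u_0$. Moreover, for any $b>\frac12$ and any compact interval $J$, two solutions of the equation \eqref{weq} in $X^{s,b}_J$ that agree at one time agree on $J$.
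\end{theorem}

\begin{theorem}[Global well-posedness on $\T$]\label{GWP2}
The conclusions of Theorem \ref{LWP2} hold for all $r>0$ and all $T>0$.
\end{theorem}

The central task, as in the work of Takaoka--Tsutsumi \cite{TT} on the modified KdV equation, is to bound $|\ft w(t,n)|^2-|\ft{u_0}(n)|^2$ uniformly in $n$. This difference is the time integral of a quartic expression. In \cite{BLLZ} one integrates by parts and inserts the equation, so the resulting six-linear bound applies only to solutions. Existence is then obtained by compactness, and uniqueness and continuity are proved separately. The global theory uses a correction term, a second six-linear estimate, and the $L^6$-Strichartz estimate that comes from decoupling.

Our approach rests on the following observation. A non-resonant interaction involving the mode $n$ has period $O(\jb n^{2-\al})$. On these time scales, $e^{it|n|^\al}\ft w(t,n)$ is $\frac12$-H\"older continuous, with constants that are square summable in $n$ \emph{without the weight $\jb n^s$}. Once this property is built into the norm, the quartic expression is a bounded multilinear form on the whole space. The cubic-quintic form of the equation, which appears in \cite{OTW,BLLZ}, can therefore be solved by contraction. The same computation bounds the increment of $\|Iw\|_{L^2}^2$.

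\begin{remark}
H\"older spaces for the interaction representation were used by Gubinelli \cite{Gu}, and together with the $I$-method by Chouk--Gubinelli--Li--Li--Oh \cite{CGLLO}. Those works rely on the sewing lemma, whereas we integrate one interaction at a time. Time scales that depend on the frequency are familiar from the short-time Fourier restriction norm method; see, for instance, \cite{KT,OW}.
\end{remark}

\begin{remark}
Our contraction depends on $u_0$ through $\Psi$, and it yields only continuous dependence on the data. This is consistent with the failure of local uniform continuity discussed in \cite{BLLZ}. We do not revisit the non-existence corollary of \cite{BLLZ}, or the growth exponents given in the remarks of that paper.
\end{remark}

\subsection{Organization of the paper}
Section \ref{SEC:2} contains three elementary lemmas and the function spaces. Theorems \ref{LWP1} and \ref{GWP1} are proved in Section \ref{SEC:R}, and Theorems \ref{LWP2} and \ref{GWP2} in Section \ref{SEC:T}. Apart from textbook analysis, the only results quoted without proof are the linear estimates of Lemma \ref{LEM:lin}.

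\section{Notations, function spaces, and preliminary estimates}\label{SEC:2}

\subsection{Notations}
We set
\[
\be=\al-2>0,\qquad \s=-s>0,
\]
so that our assumptions are $4\s\le\be$ on $\R$ and $6\s\le\be$ on $\T$. We write $\jb\xi=(1+\xi^2)^{1/2}$. Norms are normalized so that $\|f\|_{L^2}=\|\ft f\|_{L^2}$, and on $\R$ we omit powers of $2\pi$. Unless we say otherwise, implicit constants depend only on $\al$, $s$, and $b$.

For a parameter $N\ge1$, let $I=I_N$ be the Fourier multiplier with symbol
\[
m(\xi)=\max(1,|\xi|/N)^{-\s}.
\]
The function $m^2$ is Lipschitz, and
\begin{equation}\label{Iop}
\|f\|_{H^s}\le\|If\|_{L^2}\les N^\s\|f\|_{H^s},\qquad
|(m^2)'(\xi)|\les\frac1{\max(N,|\xi|)}\quad\text{a.e.}
\end{equation}
To frequencies with $\xi_1-\xi_2+\xi_3=\xi_4$ we attach the quantities
\begin{gather*}
k=\xi_1-\xi_2=\xi_4-\xi_3,\qquad l=\xi_3-\xi_2=\xi_4-\xi_1,\\
K=\max(|k|,|l|),\qquad R=\max_j|\xi_j|,\qquad \rho=m(R)^{-1}=\max(1,R/N)^\s,\\
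\Phi=|\xi_4|^\al-|\xi_1|^\al+|\xi_2|^\al-|\xi_3|^\al,\qquad
\mu=m(\xi_4)^2-m(\xi_1)^2+m(\xi_2)^2-m(\xi_3)^2.
\end{gather*}
Note that $K\le2R$, $m(\xi_j)^{-1}\le\rho$, and $|\mu|\le2$, and that $\mu=0$ if $R\le N$. On $\T$ we write $n_j$ for $\xi_j$ and $n=n_4$. The set $\G(n)$ is then described by $kl\ne0$.

\subsection{Preliminary lemmas}
The first lemma is well known; compare \cite[Lemma 2.1]{BLLZ}.

\begin{lemma}\label{LEM:phase}
Let $\omega(\xi)=|\xi|^\al$. Then $|\Phi|\sim|kl|R^\be$, and
\[
\frac{\omega'(\xi)-\omega'(\xi')}{\xi-\xi'}\sim\max(|\xi|,|\xi'|)^\be\qquad\text{for }\xi\ne\xi'.
\]
\end{lemma}

\begin{proof}
Since $\omega''(\xi)=\al(\al-1)|\xi|^\be$, we have
\[
\Phi=\al(\al-1)\,kl\int_0^1\!\!\int_0^1|\xi_2+xk+yl|^\be\,dx\,dy.
\]
As a function of $(\xi_2,k,l)$, the integral is continuous, homogeneous of degree $\be$, and positive away from the origin. It is therefore comparable to $R^\be$. The same reasoning applies to the difference quotient, which equals $\al(\al-1)\int_0^1|\xi'+x(\xi-\xi')|^\be dx$.
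\end{proof}

Sums over frequencies on $\T$ will be handled by the next inequality. It reduces to a kernel that is homogeneous of degree $-1$, as in Hilbert's inequality \cite[Chapter IX]{HLP}.

\begin{lemma}\label{LEM:hilb}
For non-negative sequences $f_1,\dots,f_4$ on $\Z$,
\[
\sum_{n\in\Z}\sum_{\G(n)}|kl|^{-\frac12}f_1(n_1)f_2(n_2)f_3(n_3)f_4(n)\les\prod_{j=1}^4\|f_j\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
Let $y=n_1+n_3=n_2+n$, $p=n_1-n_3$, and $q=n-n_2$, so that $4kl=q^2-p^2$. We have
\[
\sum_{q:\,|q|\ne|p|}|p^2-q^2|^{-\frac12}\jb q^{-\frac12}\les\jb p^{-\frac12}.
\]
Indeed, the ranges $|q|\le|p|/2$ and $|p|/2<|q|\le2|p|$ each contribute $\les\jb p^{-1}\sum_{0\le j\le|p|}\jb j^{-1/2}$, and the rest is $\les\sum_{|q|>2|p|}\jb q^{-3/2}$. By Schur's test, the symmetric kernel $\ind_{|p|\neq|q|}|p^2-q^2|^{-1/2}$ is bounded on $\ell^2(\Z)$. For fixed $y$, the pair $(n_1,n_3)$ is determined by $p$, and the pair $(n_2,n)$ by $q$. Hence the terms with this value of $y$ add up to
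\[
\les\Big(\sum_{n_1+n_3=y}f_1(n_1)^2f_3(n_3)^2\Big)^{\frac12}\Big(\sum_{n_2+n=y}f_2(n_2)^2f_4(n)^2\Big)^{\frac12}.
\]
The Cauchy--Schwarz inequality in $y$ completes the proof.
\end{proof}

The third lemma is the classical device for bounding Fourier coefficients by a modulus of continuity \cite[Chapter II]{Zy}.

\begin{lemma}\label{LEM:shift}
Let $G\in C([t_1,t_2])$, $\Phi\ne0$, $h=t_2-t_1$, and $\dl=\pi/|\Phi|$. Then
\[
\Big|\int_{t_1}^{t_2}e^{it\Phi}G\,dt\Big|\le\min(h,\dl)\|G\|_{L^\infty}+\ind_{\dl\le h}\int_{t_1}^{t_2-\dl}|G(t+\dl)-G(t)|\,dt.
\]
\end{lemma}

\begin{proof}
This is trivial if $\dl>h$. Otherwise, since $e^{i\dl\Phi}=-1$,
\[
2\int_{t_1}^{t_2}e^{it\Phi}G\,dt=\Big(\int_{t_1}^{t_1+\dl}+\int_{t_2-\dl}^{t_2}\Big)e^{it\Phi}G\,dt+\int_{t_1}^{t_2-\dl}e^{it\Phi}\big(G(t)-G(t+\dl)\big)dt.\qedhere
\]
\end{proof}

\subsection{Fourier restriction norm method}\label{SUB:X}
Let $S(t)=e^{-itD^\al}$. Bourgain's space $X^{s,b}$ \cite{Bo} has the norm
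\[
\|u\|_{X^{s,b}}=\big\|\jb\xi^s\jb{\tau+|\xi|^\al}^b\,\ft u(\tau,\xi)\big\|_{L^2_{\tau,\xi}}=\|S(-t)u\|_{H^b_tH^s_x}.
\]
The space of restrictions to a time interval $J$, with the quotient norm, is $X^{s,b}_J$. By a partition of unity in time, membership in $X^{s,b}_J$ is a local property.

After conjugation by $S(t)$, the following estimates are standard facts about Sobolev spaces in the variable $t$. See \cite[Lemma 2.1]{GTV} and \cite[Section 2.6]{Tao2} for (i), and \cite{St} for (ii).

\begin{lemma}\label{LEM:lin}
Let $0\le c<\frac12<b<1-c$.

\noindent\textup{(i)} If $0\in J$ and $|J|\le2$, then $\|u\|_{C(J;L^2)}\les\|u\|_{X^{0,b}_J}$ and
\[
\Big\|S(t)f-i\int_0^tS(t-t')F(t')\,dt'\Big\|_{X^{0,b}_J}\les\|f\|_{L^2}+|J|^{1-b-c}\|F\|_{X^{0,-c}_J}.
\]

\noindent\textup{(ii)} We have $\|\ind_J(t)u\|_{X^{0,c}}\les\|u\|_{X^{0,c}}$, uniformly over all intervals $J$.

\noindent The constants depend only on $b$ and $c$.
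\end{lemma}

\subsection{Short-time H\"older spaces}
These spaces are used only on the circle, so we assume $6\s\le\be$. By Lemma \ref{LEM:phase}, we can fix $C_0=C_0(\al)$ such that
\begin{equation}\label{C0}
\dl:=\pi/|\Phi|\le C_0\jb R^{-\be}\qquad\text{on every }\G(n).
\end{equation}
We use the modulus of continuity
\[
W(h)=h^{1-\frac1\al}+N^{-\frac\be2}h^{\frac12}.
\]
For fixed $N$ and bounded $h$ it is comparable to $h^{1/2}$. Its exact form matters only for the global theory. It satisfies
\begin{align}
W(h)/W(h')&\le(h/h')^{\frac12}&&\text{for }0<h\le h',\label{W1}\\
h&\les m(n)^3\,W(h)&&\text{for }0<h\le C_0\jb n^{-\be}.\label{W2}
\end{align}
The bound \eqref{W2} is clear for $|n|\le N$. For $|n|>N$ it follows from $m(n)^{-3}h^{1/2}\le(|n|/N)^{\be/2}h^{1/2}\les N^{-\be/2}$.

For a compact interval $J$ and $g\in C(J)$, set
\[
\|g\|_n=m(n)\sup_J|g|+W(|J|)\sup_{\substack{t,t'\in J\\0<|t-t'|\le C_0\jb n^{-\be}}}\frac{|g(t)-g(t')|}{W(|t-t'|)}.
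\]
The second term carries no weight in $n$. Let $Z_J$ be the Banach space of sequences $a=(a_n)_{n\in\Z}$ in $C(J)$ such that
\[
\|a\|_{Z_J}=\Big(\sum_n\|a_n\|_n^2\Big)^{\frac12}<\infty.
\]
The \emph{profile} of a function $w$ on $J\times\T$ is the sequence $a_n(t)=e^{it|n|^\al}\ft w(t,n)$. We say that $w$ is \emph{of class $Z$} on $J$ if its profile lies in $Z_J$. In that case $w\in C(J;H^s)$ and $\|Iw\|_{C(J;L^2)}\le\|a\|_{Z_J}$. The class does not depend on $N$. It is preserved by time translation and by joining adjacent intervals. The norm does not increase when $J$ shrinks.

\begin{lemma}\label{LEM:Z}
\textup{(i)} If $0\in J$, $|J|\le1$, and $V,g\in C(J)$, then
\[
\Big\|\int_0^tVg\,dt'\Big\|_n\les W(|J|)\,\|V\|_{L^\infty}\|g\|_n.
\]
\textup{(ii)} If $u_0\in H^s$ and $v,w$ are related by \eqref{gauge}, then $v$ is of class $Z$ if and only if $w$ is.
\end{lemma}

\begin{proof}
Over a time $h$, the integral in (i) changes by at most $h\,m(n)^{-1}\|V\|_{L^\infty}\|g\|_n$. So (i) follows from $|J|\le W(|J|)$ and \eqref{W2}. Multiplying $g$ by $e^{\pm it|\ft{u_0}(n)|^2}$ increases its increments over a time $h$ by at most $h\,m(n)^{-3}\|Iu_0\|_{L^2}^2\|g\|_n$. So (ii) also follows from \eqref{W2}.
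\end{proof}

\section{Well-posedness on the real line}\label{SEC:R}

In this section $4\s\le\be$, and we fix $c=\frac12-\frac1{8\al}$.

\subsection{A quadrilinear estimate on the real line}
Let $\Sigma$ be the set of $(\tau_j,\xi_j)_{1\le j\le4}$ with $\tau_1-\tau_2+\tau_3=\tau_4$ and $\xi_1-\xi_2+\xi_3=\xi_4$. It carries the Lebesgue measure in any three of the pairs $(\tau_j,\xi_j)$.

\begin{lemma}\label{LEM:quad}
Let $M=\jb R^{\frac\be2}+KR^{\be-\frac12}$. Then
\[
\int_\Sigma M\prod_{j=1}^4|\ft{u_j}(\tau_j,\xi_j)|\les\prod_{j=1}^4\|u_j\|_{X^{0,c}}.
\]
\end{lemma}

\begin{proof}
Exchanging the indices $1$ and $3$ exchanges $k$ and $l$, so it is enough to integrate over the part $\Sigma'$ where $|l|\le|k|=K$. Since $\xi_3=\xi_2+l$ and $\xi_4=\xi_1+l$, on $\Sigma'$ we have
\begin{equation}\label{RR}
R\sim\max(|\xi_1|,|\xi_2|)\sim\max(|\xi_3|,|\xi_4|).
\end{equation}
Put $\nu_j=\tau_j+|\xi_j|^\al$ and $f_j=\jb{\nu_j}^c|\ft{u_j}(\tau_j,\xi_j)|$. By the Cauchy--Schwarz inequality, the integral over $\Sigma'$ is at most
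\[
\Big(\int_{\Sigma'}\frac{Mf_1^2f_2^2}{\jb{\nu_3}^{2c}\jb{\nu_4}^{2c}}\Big)^{\frac12}
\Big(\int_{\Sigma'}\frac{Mf_3^2f_4^2}{\jb{\nu_1}^{2c}\jb{\nu_2}^{2c}}\Big)^{\frac12}.
\]
The relabeling $j\mapsto5-j$ preserves $\Sigma'$ and $M$ and exchanges the two factors. It therefore suffices to prove that
\begin{equation}\label{goal}
\int_{-K}^K\int_\R\frac{M\,d\tau_3\,dl}{\jb{\nu_3}^{2c}\jb{\nu_4}^{2c}}\les1
\end{equation}
for fixed $(\tau_1,\xi_1,\tau_2,\xi_2)$ with $k\ne0$. Here $K$ is fixed, and by \eqref{RR} so are $R$ and $M$, up to bounded factors.

Let $g(l)=\nu_4-\nu_3=\Phi+\nu_1-\nu_2$. As $\frac14<c<\frac12$, we have
\[
\int_\R\jb{\nu_3}^{-2c}\jb{\nu_4}^{-2c}d\tau_3\les\jb{g(l)}^{1-4c}.
\]
By Lemma \ref{LEM:phase} and \eqref{RR}, $g'(l)=\omega'(\xi_4)-\omega'(\xi_3)$ has constant sign and size $\sim KR^\be$. Thus $|g(l)|\ges KR^\be|l-l_0|$, where $l_0$ minimizes $|g|$ on $[-K,K]$. For $0\le\theta\le4c-1=1-\frac1{2\al}$, it follows that
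\[
\int_{-K}^K\jb{g(l)}^{1-4c}dl\les(KR^\be)^{-\theta}\int_{-K}^K|l-l_0|^{-\theta}dl\les K^{1-2\theta}R^{-\be\theta}.
\]
The choices $\theta=0$ and $\theta=\frac12$ give the bound $\min(K,R^{-\be/2})\les\jb R^{-\be/2}$. The choice $\theta=1-\frac1{2\al}$ gives the bound
\[
(R/K)^{1-\frac1\al}R^{-\be-\frac12}\les\big(KR^{\be-\frac12}\big)^{-1}.
\]
Together they prove \eqref{goal}.
\end{proof}

For a multiplier $P=P(\xi_1,\dots,\xi_4)$, write
\[
\Lambda(P;u)=\int_\Sigma P\,\ft u(\tau_1,\xi_1)\,\cj{\ft u(\tau_2,\xi_2)}\,\ft u(\tau_3,\xi_3)\,\cj{\ft u(\tau_4,\xi_4)}.
\]

\begin{proposition}\label{PROP:R}
Uniformly in $N\ge1$,
\begin{align}
\|I(u_1\cj{u_2}u_3)\|_{X^{0,-c}}&\les\prod_{j=1}^3\|Iu_j\|_{X^{0,c}},\label{tri}\\
|\Lambda(\mu;u)|&\les N^{-\be-\frac12}\|Iu\|_{X^{0,c}}^4.\label{flux}
\end{align}
Moreover, each integral $\Lambda(m(\xi_j)^2;u)$ converges absolutely when $Iu\in X^{0,c}$.
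\end{proposition}

\begin{proof}
By Lemma \ref{LEM:quad}, duality, and symmetry in the indices, all the claims follow from the pointwise bounds
\[
P:=\frac{m(\xi_4)}{m(\xi_1)m(\xi_2)m(\xi_3)}\les M,\qquad |\mu|\rho^4\les N^{-\be-\frac12}M.
\]
If $K\le R/4$, then $R/2\le|\xi_j|\le R$ for all $j$. Hence $P\les\rho^2\le\jb R^{\be/2}$, and $|\mu|\les K/R$ by \eqref{Iop}. If $K>R/4$, then $P\le\rho^3\les1+R^{\be+1/2}\les M$, and $|\mu|\les K/R$ is trivial. Finally, $\mu$ vanishes unless $R>N$, and in that case
\[
|\mu|\rho^4\les\frac KR\Big(\frac RN\Big)^{\be+\frac12}\le N^{-\be-\frac12}M.\qedhere
\]
\end{proof}

\subsection{Local well-posedness on the real line}

\begin{proof}[Proof of Theorem \ref{LWP1}]
Let $\frac12<b<1-c$, $0\in J$, and $|J|\le2$. By \eqref{tri}, the solutions of \eqref{fnls} in $X^{s,b}_J$ are the fixed points of
\[
\mathcal Tu=S(t)u_0-i\int_0^tS(t-t')(|u|^2u)(t')\,dt'.
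\]
Lemma \ref{LEM:lin} and \eqref{tri} give $\|I\mathcal T0\|_{X_J^{0,b}}\les\|Iu_0\|_{L^2}$ and
\begin{equation}\label{diff}
\|I(\mathcal Tu-\mathcal Tu')\|_{X^{0,b}_J}\les|J|^{1-b-c}\big(\|Iu\|_{X^{0,b}_J}^2+\|Iu'\|_{X^{0,b}_J}^2\big)\|I(u-u')\|_{X^{0,b}_J}.
\end{equation}
Fix one such exponent $b=b_0$. There is then $\eta>0$, independent of $N$, with the following property. If $|J|^{1-b_0-c}\|Iu_0\|_{L^2}^2\le\eta^2$, the contraction principle provides a solution with
\begin{equation}\label{locR}
\|Iu\|_{X^{0,b_0}_J}\les\|Iu_0\|_{L^2},
\end{equation}
and this solution is a Lipschitz function of $u_0$. Taking $N=1$ gives existence and continuous dependence.

For uniqueness we may decrease $b$ so that $b<1-c$. By \eqref{diff} on short intervals and time translation, the set of times at which two solutions agree is open in $J$. It is also closed.
\end{proof}

\subsection{Global well-posedness on the real line}

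\begin{proposition}\label{PROP:acR}
If $\|Iu_0\|_{L^2}\le\eta$, then the solution exists on $[0,1]$ and
\[
\big|\|Iu(t)\|_{L^2}^2-\|Iu_0\|_{L^2}^2\big|\les N^{-\be-\frac12}\eta^4\qquad\text{for }0\le t\le1.
\]
\end{proposition}

\begin{proof}
By \eqref{locR}, the solution on $[0,1]$ has an extension $u$ with $\|Iu\|_{X^{0,b_0}}\les\eta$. If $U=S(t)f-i\int_0^tS(t-t')F\,dt'$, then
\[
\|U(t)\|_{L^2}^2-\|f\|_{L^2}^2=2\Im\iint F\,\cj{\ind_{[0,t]}U}\,dx\,dt'.
\]
This is clear for Schwartz $f$ and $F$, and it extends to $(f,F)\in L^2\times X^{0,-c}$ by Lemma \ref{LEM:lin}. Take $f=Iu_0$ and $F=I(|u|^2u)$, and let $z_j=\Lambda(m(\xi_j)^2;\ind_{[0,t]}u)$. The last integral then equals $z_4$. Indeed, this is Plancherel's theorem when $u$ is replaced by $\pi_{\le L}u$, and Proposition \ref{PROP:R} allows us to let $L\to\infty$.

Relabeling the variables shows that $z_2=z_4$ and $z_1=z_3=\cj{z_4}$. Therefore
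\[
\|Iu(t)\|_{L^2}^2-\|Iu_0\|_{L^2}^2=2\Im z_4=\tfrac12\Im\Lambda(\mu;\ind_{[0,t]}u),
\]
and we conclude by \eqref{flux} and Lemma \ref{LEM:lin}\,(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{GWP1}]
By the symmetry $u(t)\mapsto\cj{u(-t)}$ we need only consider positive times. Let $\|u_0\|_{H^s}\le r$ with $r\ge1$. For $\ld\ge1$, the data rescaled as in \eqref{scaling} satisfy
\[
\|I_Nu_0^\ld\|_{L^2}=\ld^{\frac{1-\al}2}\|I_{\ld N}u_0\|_{L^2}\les\ld^{\frac{1-\al}2}(\ld N)^{\frac\be4}r=\ld^{-\frac\al4}N^{\frac\be4}r.
\]
Choose $\ld^\al=Cr^4N^\be$, with $C$ so large that $\|I_Nu_0^\ld\|_{L^2}\le\eta/2$. Proposition \ref{PROP:acR} can then be applied $\ges N^{\be+1/2}$ times in succession before this norm exceeds $\eta$. Undoing the scaling, we obtain a solution $u$ up to a time
\[
\ges\ld^{-\al}N^{\be+\frac12}\sim r^{-4}N^{\frac12},
\]
which exceeds $T$ if $N$ is large. Its $H^s$-norm on $[0,T]$ is bounded in terms of $r$ and $T$. The remaining assertions follow from Theorem \ref{LWP1}, applied on finitely many overlapping intervals.
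\end{proof}

\section{Well-posedness on the circle}\label{SEC:T}

In this section $6\s\le\be$. In terms of the profile $a$ of $w$, the equation \eqref{weq} reads
\begin{equation}\label{aeq}
\partial_ta_n=i\big(|a_n|^2-|\ft{u_0}(n)|^2\big)a_n-i\sum_{\G(n)}e^{it(\Phi+\Psi)}a_{n_1}\cj{a_{n_2}}a_{n_3}.
\end{equation}
In Subsections \ref{SUB:osc} and \ref{SUB:multi} we assume that
\begin{equation}\label{stand}
0\in J,\qquad|J|\le1,\qquad W(|J|)\,\|Iu_0\|_{L^2}^2\le1.
\end{equation}

\subsection{Oscillatory integral estimates on the circle}\label{SUB:osc}
The following lemma treats a single interaction. Its three bounds will control, in turn, the non-resonant term, the resonant term, and the increment of $\|Iw\|_{L^2}^2$.

\begin{lemma}\label{LEM:osc}
Let $(n_1,n_2,n_3)\in\G(n_4)$ and $\|g_j\|_{n_j}\le1$ for $1\le j\le4$. Put $G_3=e^{it\Psi}g_1\cj{g_2}g_3$ and $G_4=G_3\cj{g_4}$. For every interval $J'\subset J$ of length $h$,
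\begin{align}
\Big|\int_{J'}e^{it\Phi}G_3\,dt\Big|&\les W(h)\,|kl|^{-\frac12},\label{o1}\\
\Big|\int_{J'}e^{it\Phi}G_4\,dt\Big|&\les\big(W(h)+N^{-\be}\big)|kl|^{-\frac12},\label{o2}\\
\Big|\mu\int_{J'}e^{it\Phi}G_4\,dt\Big|&\les N^{-\be}\,|kl|^{-\frac12}.\label{o3}
\end{align}
\end{lemma}

\begin{proof}
Recall that $\dl=\pi/|\Phi|\sim|kl|^{-1}R^{-\be}$. Since $3\s\le\be/2$, we have
\begin{equation}\label{high}
\rho^3\dl^{\frac12}\les N^{-\frac\be2}|kl|^{-\frac12}\quad\text{and}\quad\rho^4\dl\le\rho^6\dl\les N^{-\be}|kl|^{-1}\qquad\text{if }R>N.
\end{equation}
We claim that, for all $R$ and all $h>0$,
\begin{equation}\label{key}
\rho^3\min\big(h,\sqrt{h\dl}\big)\les W(h)\,|kl|^{-\frac12}.
\end{equation}
For $R>N$ this follows from \eqref{high}. For $R\le N$ we have $\rho=1$, and the left side is at most $h^{1-1/\al}\dl^{1/\al}$. Moreover, $\dl\les|kl|^{-\al/2}$ because $|kl|\le4R^2$. This proves \eqref{key}.

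Each $g_j$ is bounded by $\rho$. By \eqref{C0}, it changes by at most $W(\dl)/W(|J|)$ over a time $\dl$. Over the same time, $e^{it\Psi}$ changes by at most
\[
\dl|\Psi|\le4\dl\rho^2\|Iu_0\|_{L^2}^2\les\rho^{-1}W(\dl)/W(|J|),
\]
by \eqref{stand} and by \eqref{key} with $h=\dl$. Lemma \ref{LEM:shift} therefore gives, for $d=3,4$,
\begin{equation}\label{master}
\Big|\int_{J'}e^{it\Phi}G_d\,dt\Big|\les\rho^d\min(h,\dl)+\ind_{\dl\le h}\,\rho^{d-1}h\,\frac{W(\dl)}{W(|J|)}.
\end{equation}
By \eqref{W1}, the second term is at most the left side of \eqref{key}. So is the first term, unless $d=4$ and $R>N$. In that case the first term is $\les N^{-\be}|kl|^{-1}$ by \eqref{high}. This proves \eqref{o1} and \eqref{o2}.

For \eqref{o3} we may assume $R>N$, and the first term of \eqref{master} has just been bounded. Pairing the four terms of $\mu$ in the two possible ways and using \eqref{Iop}, we get
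\[
|\mu|\les\frac{\min(|k|,|l|)}N\le\frac{|kl|^{\frac12}}N\les(\dl N^\al)^{-\frac12}.
\]
Since also $|\mu|\le2$, it follows that $|\mu|\les(\dl N^\al)^{\frac1\al-\frac12}=\dl^{\frac1\al-\frac12}N^{-\frac\be2}$. Hence $|\mu|W(\dl)\les N^{-\be/2}\dl^{1/2}$. As $h\le W(|J|)$, the second term of \eqref{master}, multiplied by $|\mu|$, is
\[
\les N^{-\frac\be2}\rho^3\dl^{\frac12}\les N^{-\be}|kl|^{-\frac12}.\qedhere
\]
\end{proof}

\subsection{Non-resonant and resonant estimates}\label{SUB:multi}
For $a^1,\dots,a^4\in Z_J$, define
\begin{align*}
B_n(a^1,a^2,a^3)(t)&=\sum_{\G(n)}\int_0^te^{it'(\Phi+\Psi)}a^1_{n_1}\cj{a^2_{n_2}}a^3_{n_3}\,dt',\\
Q_n(a^1,\dots,a^4)(t)&=2\Im\sum_{\G(n)}\int_0^te^{it'(\Phi+\Psi)}a^1_{n_1}\cj{a^2_{n_2}}a^3_{n_3}\cj{a^4_n}\,dt'.
\end{align*}
Both are multilinear over $\R$. We write $B_n(a)$ and $Q_n(a)$ when all arguments equal $a$.

\begin{proposition}\label{PROP:T}
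The two series converge absolutely, in the norm $\|\cdot\|_n$ and in $C(J)$ respectively, and
\begin{align}
\|B(a^1,a^2,a^3)\|_{Z_J}&\les W(|J|)\prod_{j=1}^3\|a^j\|_{Z_J},\label{Best}\\
\sum_n\|Q_n(a^1,\dots,a^4)\|_{C(J)}&\les\big(W(|J|)+N^{-\be}\big)\prod_{j=1}^4\|a^j\|_{Z_J}.\label{Qest}
\end{align}
For fixed $a^j$, both $B$ and $Q$ depend continuously, in these norms, on $u_0\in H^s$ subject to \eqref{stand}.
\end{proposition}

\begin{proof}
Let $f_j(n)=\|a^j_n\|_n$. By \eqref{o1}, the $\|\cdot\|_n$-norm of each term of $B_n$ is
\[
\les W(|J|)\,|kl|^{-\frac12}f_1(n_1)f_2(n_2)f_3(n_3).
\]
Lemma \ref{LEM:hilb} and duality give \eqref{Best}. In the same way, \eqref{o2} and Lemma \ref{LEM:hilb} give \eqref{Qest}. Each term depends continuously on $u_0$ in $C^1(J)$, and hence in $\|\cdot\|_n$. The majorants do not depend on $u_0$, so the last assertion follows by dominated convergence.
\end{proof}

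In particular, for $a\in Z_J$ with $a(0)=\ft{u_0}$, the equation \eqref{aeq} is equivalent to
\begin{equation}\label{inteq}
a_n(t)=\ft{u_0}(n)+i\int_0^tV_na_n\,dt'-iB_n(a)(t),\qquad n\in\Z,
\end{equation}
with $V_n=|a_n|^2-|\ft{u_0}(n)|^2$. By the next lemma, it is also equivalent to \eqref{inteq} with $V_n=Q_n(a)$.

\begin{lemma}\label{LEM:mod}
Suppose that $a\in Z_J$ satisfies \eqref{inteq} for some real-valued functions $V_n\in C(J)$. Then $|a_n|^2-|\ft{u_0}(n)|^2=Q_n(a)$ for all $n$.
\end{lemma}

\begin{proof}
Fix $n$. Let $g_L\in C^1(J)$ be the right side of \eqref{inteq}, with the sum in $B_n$ restricted to $R\le L$. Then $\|g_L-a_n\|_n\to0$ by Proposition \ref{PROP:T}, and the chain rule gives
\[
|g_L(t)|^2-|\ft{u_0}(n)|^2=2\Re\int_0^tiV_na_n\cj{g_L}\,dt'+2\Im\sum_{\G(n),\,R\le L}\int_0^te^{it'(\Phi+\Psi)}a_{n_1}\cj{a_{n_2}}a_{n_3}\cj{g_L}\,dt'.
\]
As $L\to\infty$, the first term tends to $0$ because $V_n$ is real. By \eqref{o2} and Lemma \ref{LEM:hilb}, replacing $g_L$ by $a_n$ changes the second term by $O(\|a\|_{Z_J}^3\|g_L-a_n\|_n)$. So this term tends to $Q_n(a)(t)$.
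\end{proof}

\subsection{Local well-posedness on the circle}

\begin{proposition}\label{PROP:loc}
There is $\eta\in(0,1]$, independent of $N$, with the following property. Let $0\in J$, $|J|\le1$, and $A>0$ satisfy
\begin{equation}\label{small}
W(|J|)\big(A^2+N^{-\be}A^4\big)\le\eta.
\end{equation}
If $\|Iu_0\|_{L^2}\le A$, then \eqref{aeq} has exactly one solution with $a(0)=\ft{u_0}$ and $\|a\|_{Z_J}\le2A$. It depends continuously on $u_0$ in the norm of $Z_J$.
\end{proposition}

\begin{proof}
The condition \eqref{stand} holds. By Lemma \ref{LEM:mod}, the solutions in $Z_J$ are the fixed points of
\[
\mathcal T_{u_0}(a)_n=\ft{u_0}(n)+i\int_0^tQ_n(a)a_n\,dt'-iB_n(a).
\]
By Proposition \ref{PROP:T} and Lemma \ref{LEM:Z}\,(i), the Lipschitz constant of this map on the ball of radius $2A$ is
\[
\les W(|J|)A^2+W(|J|)\big(W(|J|)+N^{-\be}\big)A^4\le\eta+\eta^2.
\]
For small $\eta$ it is at most $\frac12$. Since $\|\mathcal T_{u_0}(0)\|_{Z_J}\le A$, the map is a contraction of the ball into itself. If $a$ and $a'$ are the fixed points for $u_0$ and $u_0'$, then
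\[
\|a'-a\|_{Z_J}\le2\|\mathcal T_{u_0'}(a)-\mathcal T_{u_0}(a)\|_{Z_J}.
\]
The right side tends to $0$ as $u_0'\to u_0$, by Proposition \ref{PROP:T} and Lemma \ref{LEM:Z}\,(i).
\end{proof}

The next lemma serves only to state the results in terms of $X^{s,b}$.

\begin{lemma}\label{LEM:comp}
Let $w$ solve the equation \eqref{weq} on a compact interval $J$.

\noindent\textup{(i)} If $w\in X^{s,b}_J$ for some $b>\frac12$, then $w$ is of class $Z$.

\noindent\textup{(ii)} If $w$ is of class $Z$ and $|\ft w(t,n)|^2-|\ft{u_0}(n)|^2$ is bounded on $J\times\Z$, then $w\in X^{s,b_0}_J$ for some $b_0=b_0(\al,s)>\frac12$.
\end{lemma}

\begin{proof}
We take $N=1$, let constants depend on $u_0$, $w$, and $J$, and start all time integrals at a point of $J$. In case (i), put $f(n)=\jb n^s\|a_n\|_{H^b(J)}$ and $p=2$. In case (ii), put $f(n)=\|a_n\|_n$ and $p=\infty$. In both cases $f\in\ell^2$, and on $\G(n)$ we have
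\[
\|a_{n_j}\|_{L^\infty}+\dl^{-\frac12}\|a_{n_j}(\cdot+\dl)-a_{n_j}\|_{L^p(J\cap(J-\dl))}\les R^\s f(n_j).
\]
Also, $\dl|\Psi|\les\dl R^{2\s}\les\dl^{1/2}$. For an interval $J'\subset J$ of length $h$, Lemma \ref{LEM:shift} thus gives
\begin{equation}\label{comp}
\Big|\int_{J'}e^{it(\Phi+\Psi)}a_{n_1}\cj{a_{n_2}}a_{n_3}\,dt\Big|\les\big(\min(h,\dl)+h^{1-\frac1p}\dl^{\frac12}\big)R^{3\s}f(n_1)f(n_2)f(n_3).
\end{equation}
We recall that $R^{3\s}\dl^{1/2}\les|kl|^{-1/2}$.

\smallskip
(i) The bracket in \eqref{comp} is at most $2\sqrt{h\dl}$. By Lemma \ref{LEM:hilb}, the series $B_n(a)$ converges uniformly, so \eqref{aeq} may be integrated in time. By the same lemma, $\|B_n(a)\|_{C^{1/2}(J)}$ is square summable in $n$. The resonant term in \eqref{aeq} is $O(\jb n^{3\s}f(n))$, so its integral over a time $h\le C_0\jb n^{-\be}$ is $O(h^{1/2}f(n))$. Since also $\jb n^s\|a_n\|_{L^\infty}\les f(n)$, we conclude that $a\in Z_J$.

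\smallskip
(ii) Let $\kappa=\frac17\min(\s,1)$ and $\eps=\kappa/\al$. The bracket in \eqref{comp} is
\[
\les h^{\frac12+\eps}\dl^{\frac12-\eps}\les h^{\frac12+\eps}\dl^{\frac12}R^\kappa.
\]
Since $R\les\jb n|kl|$, we have $\jb n^sR^\kappa\les\big(\jb n^{-1}|kl|^{1/6}\big)^{6\kappa}\le1+\jb n^{-1}|kl|^{1/6}$. Therefore
\[
\jb n^s\|B_n(a)\|_{C^{1/2+\eps}(J)}\les\sum_{\G(n)}\frac{f(n_1)f(n_2)f(n_3)}{|kl|^{1/2}}+\frac1{\jb n}\sum_{k,l\ne0}\frac{f(n-l)}{|l|^{1/3}}\,\frac{f(n-k)}{|k|^{1/3}}\,f(n-k-l).
\]
The first term is in $\ell^2_n$ by Lemma \ref{LEM:hilb}. By H\"older's inequality, the two quotients in the last sum are bounded in $\ell^{4/3}$, uniformly in $n$. As $\ell^{4/3}*\ell^{4/3}\subset\ell^2$, that sum is bounded, and the second term is also in $\ell^2_n$. By hypothesis, the primitive of the resonant term has $C^1$-norm $O(\jb n^\s f(n))$. Hence $\jb n^s\|a_n\|_{C^{1/2+\eps}(J)}\in\ell^2_n$. Finally, $C^{1/2+\eps}(J)$ embeds in $H^{b_0}(J)$ for $b_0=\frac{1+\eps}2$.
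\end{proof}

\begin{proof}[Proof of Theorem \ref{LWP2}]
Proposition \ref{PROP:loc} with $N=1$ gives a solution of class $Z$ on an interval $[-T,T]$ depending only on $r$, and it gives continuous dependence. By Lemma \ref{LEM:mod} and \eqref{Qest}, the quantity $|\ft w|^2-|\ft{u_0}|^2$ is bounded. So $w\in X^{s,b_0}_{[-T,T]}$ by Lemma \ref{LEM:comp}\,(ii).

Now take two solutions in $X^{s,b}_J$. By Lemmas \ref{LEM:comp}\,(i) and \ref{LEM:Z}\,(ii), they correspond to two solutions of class $Z$ of the autonomous equation \eqref{veq}. Suppose that these agree at $t_0$. Translate $t_0$ to $0$, and apply \eqref{gauge} with the common value in place of $u_0$. This produces two solutions of \eqref{aeq} with the same data and finite $Z$-norms. Let $A$ bound both norms. On a short enough interval around $0$ the condition \eqref{small} holds, so the solutions agree there. The set of times of agreement is thus open in $J$, and it is also closed.
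\end{proof}

\subsection{Global well-posedness on the circle}

\begin{proposition}\label{PROP:acT}
The solution given by Proposition \ref{PROP:loc} satisfies
\[
\big|\|Iw(t)\|_{L^2}^2-\|Iu_0\|_{L^2}^2\big|\les N^{-\be}A^4\qquad\text{for }t\in J.
\]
\end{proposition}

\begin{proof}
For $1\le j\le4$, let
\[
z_j=\sum_{n_4}\sum_{\G(n_4)}m(n_j)^2\int_0^te^{it'(\Phi+\Psi)}a_{n_1}\cj{a_{n_2}}a_{n_3}\cj{a_{n_4}}\,dt'.
\]
These series converge absolutely by \eqref{o2} and Lemma \ref{LEM:hilb}. The exchanges $n_1\leftrightarrow n_3$ and $n_2\leftrightarrow n_4$ preserve the integral, while $(n_1,n_3)\leftrightarrow(n_2,n_4)$ conjugates it. All three preserve the range of summation. Hence $z_2=z_4$ and $z_1=z_3=\cj{z_4}$. By Lemma \ref{LEM:mod}, the increment equals
\[
2\Im z_4=\tfrac12\Im(z_4-z_1+z_2-z_3).
\]
The last series has the multiplier $\mu$, so \eqref{o3} and Lemma \ref{LEM:hilb} give the result.
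\end{proof}

\begin{proof}[Proof of Theorem \ref{GWP2}]
Let $\|u_0\|_{H^s}\le r$ with $r\ge1$. By \eqref{Iop}, we can take $A=CrN^\s\ge1$ such that $\|Iu_0\|_{L^2}\le A/2$. Let $N$ be so large that $A^2\le N^\be$, and put
\[
h=\frac{\eta^2}{16}A^{-\frac{2\al}{\al-1}}.
\]
Then $W(h)A^2\le h^{1-1/\al}A^2+h^{1/2}A\le\eta/2$. So \eqref{small} holds when $|J|=h$.

We solve \eqref{veq} in steps of length $h$, in either direction of time. At each step we use \eqref{gauge} and Proposition \ref{PROP:loc}, with the current value of $v$ as initial data. The pieces join to a solution of class $Z$, because in this class \eqref{veq} is equivalent to its time-integrated form, by Proposition \ref{PROP:T} with $\Psi=0$. The gauge transform preserves $\|Iv(t)\|_{L^2}$. By Proposition \ref{PROP:acT}, we can therefore take $\ges N^\be A^{-2}$ steps before this norm exceeds $A$. They cover a time
\[
\ges N^\be A^{-2}h\sim N^\be A^{-\gamma}\sim r^{-\gamma}N^{\be-\gamma\s},\qquad\gamma=4+\frac2{\al-1}.
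\]
Since $\al>2$, we have $\gamma<6$, and so $\be-\gamma\s>0$. For $N$ large, depending only on $r$ and $T$, the solution $v$ thus exists on $[-T,T]$.

Define $w$ by \eqref{gauge} with the original $u_0$. It solves \eqref{weq} and is of class $Z$. By Lemma \ref{LEM:mod} and \eqref{Qest}, each of the finitely many steps changes $|\ft w(t,n)|^2=|\ft v(t,n)|^2$ by an amount that is bounded uniformly in $n$. Hence $w\in X^{s,b_0}_{[-T,T]}$ by Lemma \ref{LEM:comp}\,(ii).

Finally, the gauge transform and its inverse are continuous from $H^s\times C(J;H^s)$ to $C(J;H^s)$. Indeed, they are linear isometries for fixed $u_0$, and they are continuous in $u_0$ on the dense set of functions with finitely many modes. The solution is therefore obtained from $u_0$ by composing finitely many continuous maps. Uniqueness was proved in Theorem \ref{LWP2}.
\end{proof}

\end{document}
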